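\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\Dir}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE\bf Thick Fractal Junctions as Universal Limits\\[2mm]
for Semi-linear Parabolic Problems\\[3mm]
in Simply Connected Plane Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a semi-linear parabolic problem with nonlinear Robin conditions in an arbitrary sequence of simply connected plane domains. The domains contain a fixed disc, and their areas and the total masses of the Robin coefficients are bounded. No periodicity, model cell or boundary regularity is assumed. We prove that, along a subsequence, the part of the domain that interacts with the fixed disc behaves as a thick fractal junction: a body carrying a forest whose trees may branch continuously. The forest is a filtered measure space with a stopping time, and the Kirchhoff conditions become a martingale property of the flux. Solutions and their energies converge, and the limit energy determines the forest. Conversely, every such body with a forest is a limit of thick fractal junctions with finitely many branching levels and constant Robin coefficients. This gives an exact description of all homogenized problems for this class of domains.
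\end{abstract}

{\bf MSC-classification:} 35B27, 35K57, 31A15, 31C25, 49J45

\tableofcontents

\section{Introduction}

Radiators, rough electrodes and absorbing tissues exchange heat or matter through a great number of thin outgrowths. Such a geometry is too fine to be resolved numerically, so one replaces the original boundary-value problem by a homogenized one. The standard model is a \emph{thick junction}, a body with many thin rods attached to its boundary \cite{BC,M99}.

Mel'nyk \cite{M14} introduced \emph{thick fractal junctions}, in which the rods are replaced by periodically placed trees with finitely many levels. He showed that a semi-linear parabolic problem in such a domain converges to a problem for a multi-sheeted function, with one sheet for each branch and Kirchhoff conditions where the sheets meet. He worked with one model tree, which was meant to display the features of more complicated branching. Two questions lie behind this work. What is the homogenized problem if nothing is assumed about the geometry? Which homogenized problems can occur at all?

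The known results approach these questions from two sides. In the theory of thick junctions, the shape of the outgrowths is prescribed. Locally periodic outgrowths are treated in \cite{AP}, non-periodic cylinders in \cite{GGM}, and non-periodic rescaled copies of one model tooth of arbitrary shape in the recent paper \cite{AD}.

In the theory of domain perturbation, the shape is free, but one looks for conditions under which the type of the problem is preserved \cite{CD,BV,DEP,BGT,HRT}. Bucur and Varchon \cite{BV} considered plane domains with a bounded number of holes that converge in the Hausdorff complementary topology. They proved that the Neumann problem is stable if and only if the areas converge. The thick junctions above are examples in which the areas do not converge, and the theorem does not identify the limit in that case. Descriptions of all possible limits are known for Dirichlet problems \cite{DM} and for diffusion functionals in three dimensions \cite{CS}.

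Here we answer both questions for simply connected plane domains. Every limit is a body with a forest rooted on its boundary, provided that the trees are allowed to branch continuously. Every body with such a forest is a limit of junctions of Mel'nyk's type. So the multi-sheeted structure found in \cite{M14} is the general form of the limit.

Section~\ref{s2} describes the problem, the limit objects and the main result. In Section~\ref{s3} we split the Green function into an outer part and a tree-like inner part. The limit junction is constructed in Section~\ref{s4}. In Section~\ref{s5} we study the homogenized problem and prove the compactness theorem. Approximations of solutions are constructed and justified in Section~\ref{s6}. The converse theorem is proved in Section~\ref{s7}.

\section{Statement of the problem}\label{s2}

Let $\Omega_n\subset\mathbb R^2=\mathbb C$ be simply connected domains that contain a fixed disc centred at $0$ and satisfy $|\Omega_n|\le C_0$. If $\Omega_n$ is Lipschitz, our problem is
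\begin{equation}\label{prob}
\left\{\begin{array}{rcll}
a_n\partial_tu_n-\Delta u_n+k_n(x,t,u_n)&=&0&\text{in }\Omega_n\times(0,T),\\[1mm]
\partial_\nu u_n+\beta_n\big(a_n\partial_tu_n+k_n(x,t,u_n)\big)&=&0&\text{on }\partial\Omega_n\times(0,T),\\[1mm]
a_nu_n|_{t=0}&=&0,&
\end{array}\right.
\end{equation}
where $\beta_n\ge0$ and $\int_{\partial\Omega_n}\beta_n\,ds\le C_0$. The functions $a_n(x)$ and $k_n$ may be different in the domain and on its boundary, and $k_n$ includes the sources. The problem of \cite{M14} with critical exponents corresponds to $a_n=1$ in $\Omega_n$, $a_n=0$ on $\partial\Omega_n$, and $\beta_n=\varepsilon$ on the sides of the branches. The Neumann problem ($\beta_n=0$) and the stationary problem ($a_n=0$) are also included.

To admit arbitrary boundaries, we pass to the unit disc $\D$. Let $\varphi_n:\D\to\Omega_n$ be conformal, with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$. The area bound makes $\{\varphi_n\}$ a normal family, and $\varphi_n'(0)$ is bounded below by the Schwarz lemma. After passing to a subsequence, we assume throughout that $\varphi_n$ converges locally uniformly to a conformal map $\varphi$. The Carath\'eodory kernel $\Omega_0=\varphi(\D)$ is called the \emph{body}. On $\cD$ we consider the measure
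$$M_n=|\varphi_n'|^2dz+\mu_n .$$
Here $dz$ is the area element, and $\mu_n$ is any Borel measure on $\partial\D$ of mass at most $C_0$ that vanishes on polar sets (sets of zero logarithmic capacity). For problem \eqref{prob}, $\mu_n$ is the preimage of $\beta_n\,ds$.

Let $\Dir(u,\psi)=\int_\D\nabla u\cdot\nabla\psi\,dz$ and $\Dir(u)=\Dir(u,u)$. We equip $H=H^1(\D)$ with the scalar product
$$(u,\psi)_H=\Dir(u,\psi)+\bar u\,\bar\psi,$$
where $\bar u$ is the mean over $\partial\D$. Elements of $H$ are identified with their quasi-continuous representatives on $\cD$. Put
$$V_n=H\cap L^2(M_n),\qquad \|u\|^2_{V_n}=\Dir(u)+\|u\|^2_{L^2(M_n)} .$$
Since $|\varphi_n'|$ is bounded below on $\frac12\D$, we have $\|u\|_H\le C\|u\|_{V_n}$. Constants $C$ never depend on $n$.

The data are Borel functions that satisfy, with fixed $c_1,c_2>0$ and $\gamma\in L^2(0,T)$,
\begin{equation}\label{data}
0\le a_n\le c_2,\quad c_1\le\frac{k_n(\cdot,t,s)-k_n(\cdot,t,s')}{s-s'}\le c_2,\quad
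\|k_n(\cdot,t,0)\|_{L^2(M_n)}\le\gamma(t).
\end{equation}
We regard $a_nu$ as the functional $\psi\mapsto\int a_nu\psi\,dM_n$. Let $\mathcal W_n$ be the space of $u\in L^2(0,T;V_n)$ with $(a_nu)'\in L^2(0,T;V_n^*)$ and $(a_nu)(0)=0$. A \emph{weak solution} is a function $u_n\in\mathcal W_n$ such that, for a.e.\ $t$,
\begin{equation}\label{weak}
\langle(a_nu_n)',\psi\rangle+\Dir(u_n,\psi)+\int k_n(\cdot,t,u_n)\,\psi\,dM_n=0\qquad\forall\,\psi\in V_n .
\end{equation}

We now define the objects that will appear in the limit.

\begin{definition}\label{junction}
A \emph{measurable junction} with body $\Omega_0=\varphi(\D)$ consists of a compact metric space $X$ with a finite Borel measure $M$, a continuous \emph{root map} $\varrho:X\to\cD$, an a.e.\ finite Borel \emph{height} $\zeta\ge0$ on $X$, and an increasing right-continuous family $(\F_\tau)_{\tau\ge0}$ of $\sigma$-algebras of $M$-measurable sets that contain the null sets. They must satisfy the following conditions.
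\begin{itemize}
\item[\rm(J1)] The map $\varrho$ is $\F_0$-measurable, and all Borel subsets of $\{\zeta\le\tau\}$ belong to $\F_\tau$.
\item[\rm(J2)] The measure $\sigma=\varrho_*M$ vanishes on polar sets and equals $|\varphi'|^2dz$ in $\D$. Moreover, $\zeta=0$ a.e.\ on $\varrho^{-1}(\D)$.
\end{itemize}
\end{definition}

We write $\E_\tau$ for the conditional expectation with respect to $\F_\tau$. Let $W$ be the closed subspace of those $w\in L^2(X\times(0,\infty),M\otimes d\tau)$ that vanish for $\tau\ge\zeta$ and are \emph{adapted}, that is, $w(\cdot,\tau)$ is $\F_\tau$-measurable for a.e.\ $\tau$. The space $V$ of \emph{multi-sheeted functions} consists of all $u\in L^2(M)$ of the form
\begin{equation}\label{repr}
u=\Lambda(v,w):=v\circ\varrho+\int_0^\zeta w(\cdot,\tau)\,d\tau,\qquad v\in H,\ w\in W.
\end{equation}
By (J2), the \emph{body component} $v$ is determined by $u$. The energy is
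$$\En(u)=\Dir(v)+\min\{\|w\|_W^2:\ u=\Lambda(v,w)\},$$
and $\|u\|_V^2=\En(u)+\|u\|^2_{L^2(M)}$. Given data $a,k$ on $X$ that satisfy \eqref{data}, define $\mathcal W$ in the same way as $\mathcal W_n$. The \emph{homogenized problem} is to find $u\in\mathcal W$ such that, for a.e.\ $t$,
\begin{equation}\label{hom}
\langle(au)',\psi\rangle+\En(u,\psi)+\int_Xk(\cdot,t,u)\,\psi\,dM=0\qquad\forall\,\psi\in V.
\end{equation}

\subsection{Features of the investigation}

\begin{enumerate}
\item A point $\xi\in X$ is a particle of mass, joined to the point $\varrho(\xi)$ of the body by a path of length $\zeta(\xi)$. Two particles share their path up to the height $\tau$ if $\F_\tau$ does not separate them. The function $w$ is the derivative of $u$ along the paths.

\item The homogenized problem of \cite{M14} has the form \eqref{hom}. Take for $X$ the body and two copies of each sheet, with the volume measure $h\,dx$ and the surface measure $2\,dx$, where $h$ is the relative width of the branch. On each tree let $\mathfrak m(y)$ be the mass that lies beyond the point $y$, and put $\zeta(x)=\int_{\rm root}^x\mathfrak m\,h^{-1}|dy|$. Let $\F_\tau$ consist of the sets that do not split the components of $\{\zeta>\tau\}$ in any tree. Then $|w|=h\,\mathfrak m^{-1}|\partial_{x_2}u|$, and $\|w\|_W^2$ is the sum of $\int h|\partial_{x_2}u|^2dx$ over the sheets.

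\item Suppose that $f=-a\partial_tu-k(\cdot,t,u)$ belongs to $L^2(M)$, as it always does when $a=0$. Testing \eqref{hom} with $\Lambda(\psi,0)$ and $\Lambda(0,w')$, we obtain
$$\Dir(v,\psi)=\int_Xf\,\psi\circ\varrho\,dM\quad\forall\,\psi\in C^1(\cD),\qquad
u=v\circ\varrho+\int_0^\zeta\E_\tau f\,d\tau .$$
Thus the flux $w$ is a martingale up to the height $\zeta$. This one statement replaces all the Kirchhoff conditions. Trees with different roots interact only through the body.

\item Continuous branching really occurs. Attach to every point of $\partial\D$ a standard probability space of Brownian paths on $[0,1]$, with its natural filtration and $\zeta=1$. This forest branches at every height. It is a limit of domains by Theorem~\ref{converse}, and by Proposition~\ref{unique} no other filtration gives the same energy.

\item A part of $\Omega_n$ may separate from the body in the limit, as the second ball of a dumbbell does. We remove this part with cut-off functions $\theta_n$ and prove that it has no influence on the rest. Nothing is removed if the uniform Poincar\'e inequality
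\begin{equation}\label{poinc}
\|\psi\|_{L^2(M_n)}\le C\|\psi\|_H\qquad\forall\,\psi\in H
\end{equation}
holds, as it does in \cite{M14}. If the sources are compactly supported in the body, the solution tends to zero on the removed part.

\item Trees appear because $\log(1/|z-z'|)$ satisfies the ultrametric inequality up to an \emph{additive} constant. After a conformal mapping, thin outgrowths correspond to very large values of this kernel, and there the constant is negligible. Some topological assumption is needed: a Neumann sieve, which has an unbounded number of holes, couples different boundary points of the body directly \cite{MK}.

\item Several tools are borrowed. Conformal mappings were used for Neumann problems in \cite{BV}, the logarithmic kernel was compared with a tree in \cite{BP}, and random dyadic lattices are taken from \cite{NTV}. Potential operators built from conditional expectations were studied in \cite{DMST,DMS}. Our compactification by iterated conditional expectations follows Hoover and Keisler \cite{HK}; see also \cite{BPSZ}.

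\item We claim no rate of convergence, and we do not treat holes or higher dimensions. The converse theorem uses a positive Robin coefficient. Limits of pure Neumann problems are measurable junctions, but we do not determine which ones they are.

\item The main results are Theorems~\ref{compact}, \ref{approx} and \ref{converse}. Together they give the following statement.
\end{enumerate}

\begin{corollary}\label{main}
Let the data satisfy \eqref{data}, let $k_n(\cdot,\cdot,0)$ be uniformly bounded, and let $k_n$ be uniformly Lipschitz in $t$. Along a subsequence, there exist a measurable junction with body $\Omega_0$, data $a,k$ on it, sets $S_n\subset\cD$ and cut-off functions $\theta_n$ as in Lemma~\ref{attached}, and Borel maps $\iota_n:S_n\to X$, such that the solutions of \eqref{weak} and \eqref{hom} satisfy
\begin{gather}
\int_0^T\!\!\int_{S_n}|\theta_nu_n-f(\iota_n,t)|^2dM_n\,dt\to\int_0^T\!\!\int_X|u-f|^2dM\,dt\quad\forall f\in C(X\times[0,T]),\label{c1}\\
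\int_0^T\Dir(\theta_nu_n)\,dt\to\int_0^T\En(u)\,dt,\qquad u_n\to v\ \text{ in }L^2(0,T;H^1(r\D))\quad\forall r<1.\label{c2}
\end{gather}
Under \eqref{poinc} one can take $S_n=\cD$ and $\theta_n=1$.

Conversely, every problem \eqref{hom} on a measurable junction is a limit in this sense, with $\theta_n=1$, of problems \eqref{prob} with data of the class \eqref{data} in thick fractal junctions with finitely many levels and constant coefficients $\beta_n$.
\end{corollary}

\section{Decomposition of the Green function}\label{s3}

The reproducing kernel of $H$ is the Neumann function
$$G(z,z')=1+\frac1{2\pi}\log\frac1{|z-z'|\,|1-z\overline{z'}|},\qquad z,z'\in\cD .$$
Since $|z-z'|\le|1-z\overline{z'}|\le2$, we have
\begin{equation}\label{Gb}
\frac12\le G(z,z')\le1+\frac1\pi\log\frac1{|z-z'|}.
\end{equation}
We write $G\nu=\int G(\cdot,z')\,d\nu(z')$, and similarly for other kernels. The truncated kernel $G_\lambda=\min(G,\lambda)$ is continuous.

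We use three standard facts of potential theory \cite{FOT,La}. A sequence that converges in $H$ has a subsequence that converges outside a polar set. The potential of a finite measure is finite outside a polar set. If a signed measure $\nu$ has finite energy, $\int G|\nu|\,d|\nu|<\infty$, then it vanishes on polar sets, $G\nu$ is a quasi-continuous element of $H$, $H\subset L^1(|\nu|)$, and
\begin{equation}\label{rep}
(G\nu,\psi)_H=\int\psi\,d\nu\qquad\forall\,\psi\in H.
\end{equation}

\subsection{The part attached to the body}

\begin{lemma}\label{attached}
Along a subsequence, there exist Borel sets $S_n\subset\cD$ and functions $\theta_n\in H$, $0\le\theta_n\le1$, with the following properties, in which $m_n=M_n|_{S_n}$ and $Z_n=Gm_n$.
\begin{itemize}
\item[\rm(A1)] We have $\theta_n=0$ $M_n$-a.e.\ outside $S_n$, and $m_n(\theta_n\ne1)\to0$. Each compact subset of $\D$ lies in $S_n\cap\{\theta_n=1\}$ for large $n$.
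\item[\rm(A2)] There are $\varepsilon_n\to0$ such that $\int_\D\psi^2|\nabla\theta_n|^2dz\le\varepsilon_n^2\|\psi\|_H^2$ for all $\psi\in H$.
\item[\rm(A3)] $\lim_{p\to\infty}\limsup_n m_n(Z_n>p)=0$.
\end{itemize}
Under \eqref{poinc} one can take $S_n=\cD$ and $\theta_n=1$.
\end{lemma}

\begin{proof}
Let $Y_n=1+GM_n$, and let $\nu_j$ be the restriction of $M_n$ to $\{Y_n\le j\}$. These measures have finite energy and increase to $M_n$. So the functions $Y^j=1+G\nu_j\in H$ increase to $Y_n$.

For $\psi\in C^1(\cD)$ put $\eta=\psi^2/Y^j$. By \eqref{rep}, $(Y^j,\eta)_H\ge0$. Since $\overline{Y^j}=1+\nu_j(\cD)\le C$, we get $\Dir(Y^j,\eta)\ge-C\|\psi\|_H^2$, that is,
$$\int\psi^2|\nabla\log Y^j|^2dz\le2\int\psi\,\nabla\psi\cdot\nabla\log Y^j\,dz+C\|\psi\|_H^2 .$$
Cauchy's inequality and density give
\begin{equation}\label{hardy}
\int\psi^2|\nabla\log Y^j|^2dz\le C\|\psi\|_H^2\qquad\forall\,\psi\in H .
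\end{equation}

Put $\Phi_n(p)=M_n(Y_n\le p)$. Along a subsequence, $\Phi_n(p)\to\Phi(p)$ for every integer $p$. Choose integers $p_n\to\infty$ so slowly that both $\Phi_n(p_n)$ and $\Phi_n(p_n^2)$ tend to $\sup\Phi$. Set
$$S_n=\{Y_n\le p_n^2\},\qquad\theta_n=\min\Big\{1,\Big(2-\frac{\log Y_n}{\log p_n}\Big)_+\Big\}.$$
The same expressions with $Y^j$ in place of $Y_n$ are bounded in $H$ by \eqref{hardy} and converge pointwise to $\theta_n$. Hence $\theta_n\in H$, and (A2) holds with $\varepsilon_n=C/\log p_n$.

The functions $Y_n$ are uniformly bounded on compact subsets of $\D$, and $m_n(\theta_n\ne1)=\Phi_n(p_n^2)-\Phi_n(p_n)$. This gives (A1). Since $Z_n\le Y_n$, we have $\limsup_nm_n(Z_n>p)\le\sup\Phi-\Phi(p)$, which gives (A3).

Under \eqref{poinc}, $\|G\nu_j\|_H^2=\int G\nu_j\,d\nu_j\le C\|G\nu_j\|_H$. Therefore $\int GM_n\,dM_n\le C$, and (A3) holds with $m_n=M_n$.
\end{proof}

\subsection{The inner part of the Green function}

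We split $G$ into the outer part $G_\lambda$ and the inner part $(G-\lambda)_+$. The next lemma shows that, for any measure, the inner part is close to the Green function of a forest.

\begin{lemma}\label{inner}
Let $m$ be a finite measure on $\cD$ without atoms, let $Z=Gm$, and let $\lambda>1$. There exist a Borel function $\zeta$, $0\le\zeta\le(G-\lambda)_+m$, and an increasing family of $\sigma$-algebras $\F_\tau$ on $\cD$, with conditional expectations $\E_\tau$, such that:
\begin{itemize}
\item[\rm(a)] all Borel subsets of $\{\zeta\le\tau\}$ belong to $\F_\tau$;
\item[\rm(b)] $|\E_\tau f-f|\le\omega_f(e^{-\pi(\lambda-1)})$ for $f\in C(\cD)$, where $\omega_f$ is the modulus of continuity;
\item[\rm(c)] for all $p>0$ and all bounded Borel functions $F$,
$$\int_{\{Z\le p\}}\Big|(G-\lambda)_+(Fm)-\int_0^\zeta\E_\tau F\,d\tau\Big|\,dm\le C\,m(\cD)^{3/2}\sqrt{p/\lambda}\;\sup|F| ,$$
where $C$ is an absolute constant.
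\end{itemize}
\end{lemma}

\begin{proof}
{\bf I. An ultrametric kernel.} Take the square $Q_0=b+[-4,4)^2\supset\cD$, with $b$ uniformly distributed in $(-2,2)^2$, and all its half-open dyadic subsquares. For $z\ne z'$ let $Q(z,z')$ be the smallest of them that contains both points. Denote its side by $\ell$, and put $d=|z-z'|\le\sqrt2\,\ell$.

The grid of side $s\le4$ separates $z$ and $z'$ with probability at most $2d/s$. Hence $\ell>\omega d$ with probability at most $4/\omega$, and the expectation of $\log^2(3\ell/d)$ is bounded by an absolute constant. We fix $b$ for which
\begin{equation}\label{shift}
\iint\log^2(3\ell/d)\,dm\,dm\le C\,m(\cD)^2 .
\end{equation}

From now on we keep only the squares with $m(Q)>0$. Let $g(Q)$ be the infimum of $G$ over $(Q\cap\cD)^2$, and put $\Gamma(z,z')=g(Q(z,z'))$. For $y,y'\in Q(z,z')\cap\cD$ we have
$$|y-y'|\le\sqrt2\,\ell,\qquad|1-y\overline{y'}|\le|1-z\overline{z'}|+2\sqrt2\,\ell\le\frac{3\sqrt2\,\ell}{d}\,|1-z\overline{z'}| .$$
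Therefore $0\le G-\Gamma\le\pi^{-1}\log(3\ell/d)$, and
$$0\le(G-\lambda)_+-(\Gamma-\lambda)_+\le\pi^{-1}\log(3\ell/d)\,\one_{\{G>\lambda\}} .$$
By Chebyshev's inequality, the set of pairs with $Z(z)\le p$ and $G(z,z')>\lambda$ has measure at most $m(\cD)\,p/\lambda$. Cauchy's inequality and \eqref{shift} now give
\begin{equation}\label{err}
\int_{\{Z\le p\}}\int\big[(G-\lambda)_+-(\Gamma-\lambda)_+\big]\,dm\,dm\le C\,m(\cD)^{3/2}\sqrt{p/\lambda}.
\end{equation}

{\bf II. The filtration.} Let $\widehat Q$ be the parent of $Q$. Define
$$r(Q)=(g(Q)-\lambda)_+-(g(\widehat Q)-\lambda)_+\ge0,\qquad h(Q)=\sum_{Q'\supseteq Q}r(Q')\,m(Q'),$$
where terms involving $\widehat Q_0$ are taken to be zero. Then $(\Gamma-\lambda)_+=\sum_{Q\ni z,z'}r(Q)$. Put
$$\zeta(z)=\sum_{Q\ni z}r(Q)\,m(Q),$$
so that $\zeta\le(G-\lambda)_+m$. The maximal squares with $h(Q)>\tau$ form a partition of $\{\zeta>\tau\}$. Let $\F_\tau$ be generated by these squares and by all Borel subsets of $\{\zeta\le\tau\}$. This family is increasing and satisfies (a). The operator $\E_\tau$ averages over the maximal squares and is the identity on $\{\zeta\le\tau\}$.

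A maximal square has $g(Q)>\lambda$. By \eqref{Gb}, $Q\cap\cD$ then has diameter at most $e^{-\pi(\lambda-1)}$, which proves (b).

If $z\in Q$ and $h(\widehat Q)\le\tau<h(Q)$, then $\E_\tau F(z)$ is the mean of $F$ over $Q$. This interval of $\tau$ has length $r(Q)m(Q)$. Hence, a.e.\ on $\{Z<\infty\}$,
$$\int_0^\zeta\E_\tau F\,d\tau=\sum_{Q\ni z}r(Q)\int_QF\,dm=(\Gamma-\lambda)_+(Fm),$$
and (c) follows from \eqref{err}.
\end{proof}

\section{Passage to the limit and the homogenized junction}\label{s4}

\subsection{Convergence in variable spaces}

Let $X$ be a compact metric space, and let $\iota_n:S_n\to X$ be Borel maps such that $(\iota_n)_*m_n\to M$ weakly. For $f\in C(X)$ write $f^n=f\circ\iota_n$. A bounded sequence $F_n\in L^2(m_n)$ converges to $F\in L^2(M)$
\begin{itemize}
\item \emph{weakly}, if $\int F_nf^n\,dm_n\to\int Ff\,dM$ for all $f\in C(X)$;
\item \emph{strongly}, if $\|F_n-f^n\|_{L^2(m_n)}\to\|F-f\|_{L^2(M)}$ for all $f\in C(X)$.
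\end{itemize}
The usual rules hold, as one checks by approximating the limits with continuous functions \cite{Zh,KS}. Bounded sequences have weakly convergent subsequences, and the norm is weakly lower semicontinuous. The scalar product of a weakly and a strongly convergent sequence converges. Strong convergence is preserved by Lipschitz functions of finitely many sequences, and by multiplication by uniformly bounded, strongly convergent sequences. If $F_n^j\to F^j$ strongly and $F^j\to F$ in $L^2(M)$, then $F_n^{j(n)}\to F$ strongly whenever $j(n)\to\infty$ slowly enough.

We denote by $[F]_N$ the truncation of $F$ at the levels $\pm N$.

\subsection{Construction of the junction}

The Green operator of a measurable junction is defined on bounded functions by
\begin{equation}\label{K}
\K F=G\big(\varrho_*(FM)\big)\circ\varrho+\int_0^\zeta\E_\tau F\,d\tau .
\end{equation}
It satisfies $|\K F|\le(G\sigma\circ\varrho+\zeta)\sup|F|<\infty$ a.e.

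\begin{prop}\label{green}
Let $m_n$ and $Z_n$ be as in Lemma~\ref{attached}. Suppose that countably many sequences of Borel functions on $\cD$ are given, each of them uniformly bounded. Along a subsequence, there exist a measurable junction with body $\Omega_0$, Borel maps $\iota_n:S_n\to X$ and a continuous function $Z:X\to[0,\infty]$ such that:
\begin{itemize}
\item[\rm(a)] $(\iota_n)_*m_n\to M$ weakly, $\varrho\circ\iota_n={\rm id}$, $Z\circ\iota_n=Z_n$, and each given sequence has the form $f^n$ on $S_n$ with $f\in C(X)$;
\item[\rm(b)] $\max(\zeta,G\sigma\circ\varrho)\le Z<\infty$ a.e.;
\item[\rm(c)] $[G(F^nm_n)]_N\to[\K F]_N$ strongly for all $F\in C(X)$ and $N>0$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf I. Separation of the outer and inner parts.} We may assume that $m_n\to\sigma$ weakly on $\cD$. By (A1), $\sigma=|\varphi'|^2dz$ in $\D$. For fixed $\lambda$, $G_\lambda m_n\to G_\lambda\sigma$ uniformly, and therefore
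$$\sigma(G_\lambda\sigma>p+1)\le\limsup_nm_n(Z_n>p).$$
By (A3), $G\sigma<\infty$ $\sigma$-a.e. So $\sigma$ is an increasing limit of measures of finite energy and vanishes on polar sets.

For fixed integers $\lambda<\lambda'$, the integral $\int\min\{1,(G_{\lambda'}-G_\lambda)m_n\}\,dm_n$ converges to the same expression for $\sigma$. Hence we can choose $\lambda_n\to\infty$ so slowly that, for every integer $\lambda$,
\begin{equation}\label{middle}
\limsup_n\int\min\{1,(G_{\lambda_n}-G_\lambda)m_n\}\,dm_n\le\int\min\{1,(G-G_\lambda)\sigma\}\,d\sigma .
\end{equation}
The right-hand side tends to zero as $\lambda\to\infty$. Let $\zeta_n$, $\F^n_\tau$, $\E^n_\tau$ be given by Lemma~\ref{inner} for $m_n$ and $\lambda_n$.

{\bf II. The space $X$.} Consider sequences $f=(f_n)$ of Borel functions on $S_n$. Let $\mathcal A$ be the smallest family of such sequences that contains
$$1,\quad{\rm Re}\,z,\quad{\rm Im}\,z,\quad e^{-\zeta_n},\quad e^{-Z_n}$$
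and the given sequences, and is closed under rational linear combinations, products, and the operations $(f_n)\mapsto(\E_q^nf_n)$ for rational $q\ge0$. This family is countable, and each member is uniformly bounded.

Define $\iota_n(z)=(f_n(z))_{f\in\mathcal A}$, and let $X$ be the closure of $\bigcup_n\iota_n(S_n)$ in $\mathbb R^{\mathcal A}$. It is compact and metrizable. Along a subsequence, $(\iota_n)_*m_n\to M$ weakly. The coordinate functions $\hat f$ satisfy $\hat f\circ\iota_n=f_n$. They form an algebra over $\mathbb Q$ that separates points and contains $1$, so they are dense in $C(X)$.

The coordinates of the displayed sequences define continuous maps $\varrho:X\to\cD$ and $\zeta,Z:X\to[0,\infty]$. Then (a) holds, $\varrho_*M=\sigma$, $\zeta\circ\iota_n=\zeta_n$, and $\zeta\le Z$. By (A3), $Z<\infty$ a.e. The continuous function $(G_\lambda\sigma\circ\varrho-Z)_+$, composed with $\iota_n$, tends to zero uniformly, so it vanishes a.e. This proves (b).

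{\bf III. The filtration.} For rational $q\ge0$, let $\mathcal A_q$ be the algebra of those $g\in\mathcal A$ for which every $g_n$ is $\F_q^n$-measurable. Let $\mathcal G_q$ be the completed $\sigma$-algebra generated by the functions $\hat g$, $g\in\mathcal A_q$. These $\sigma$-algebras increase with $q$. We pass to the limit in
$$\int f_ng_n\,dm_n=\int(\E_q^nf_n)\,g_n\,dm_n,\qquad f\in\mathcal A,\ g\in\mathcal A_q .$$
By the monotone class theorem, the coordinate of the sequence $(\E^n_qf_n)$ equals $\E[\hat f\,|\,\mathcal G_q]$. Conditional expectations are contractions, so by density
\begin{equation}\label{cond}
\E_q^nF^n\to\E[F\,|\,\mathcal G_q]\quad\text{strongly, for all }F\in C(X).
\end{equation}

Put $\F_\tau=\bigcap_{q>\tau}\mathcal G_q$. By \eqref{cond} and Lemma~\ref{inner}(b), $\varrho$ is $\mathcal G_0$-measurable. By \eqref{cond} and Lemma~\ref{inner}(a), $\chi(\zeta)F$ is $\mathcal G_q$-measurable whenever $F\in C(X)$ and $\chi$ is continuous with support in $[0,q]$. Thus all Borel subsets of $\{\zeta<q\}$ belong to $\mathcal G_q$, and (J1) follows.

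The densities of $m_n$ are locally uniformly bounded in $\D$. Hence $\zeta_n\le(G-\lambda_n)_+m_n\to0$ locally uniformly in $\D$, and $\zeta=0$ a.e.\ on $\varrho^{-1}(\D)$. Together with step I, this gives (J2).

{\bf IV. Convergence of potentials.} Let $F\in C(X)$, let $p$ and $J$ be positive integers, and put $\delta=p/J$. The functions $\int_{j\delta}^{(j+1)\delta}(\E^n_\tau-\E^n_{j\delta})F^n\,d\tau$ lie in the mutually orthogonal ranges of $\E^n_{(j+1)\delta}-\E^n_{j\delta}$. Their norms do not exceed $\delta\|(\E^n_{(j+1)\delta}-\E^n_{j\delta})F^n\|$. Consequently,
$$\Big\|\int_0^p\E^n_\tau F^n\,d\tau-\delta\sum_{j=0}^{J-1}\E^n_{j\delta}F^n\Big\|_{L^2(m_n)}\le\delta\|F^n\|_{L^2(m_n)} .$$
The same estimate holds on $X$, with $\E[F\,|\,\mathcal G_{j\delta}]$ in the sum. By \eqref{cond}, $\int_0^p\E_\tau^nF^nd\tau\to\int_0^p\E_\tau F\,d\tau$ strongly. Since $\E_\tau F=F$ on $\{\zeta\le\tau\}$, we have
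$$\int_0^{\min(\zeta,p)}\E_\tau F\,d\tau=\int_0^p\E_\tau F\,d\tau-(p-\zeta)_+F,$$
and the same identity holds for each $n$. Also $G_\lambda(F^nm_n)\to G_\lambda(\varrho_*(FM))$ uniformly. Therefore
\begin{equation}\label{almost}
G_\lambda(F^nm_n)+\int_0^{\min(\zeta_n,p)}\E^n_\tau F^nd\tau\ \to\ G_\lambda(\varrho_*(FM))\circ\varrho+\int_0^{\min(\zeta,p)}\E_\tau F\,d\tau
\end{equation}
strongly.

The right-hand side of \eqref{almost} tends to $\K F$ a.e.\ as $\lambda,p\to\infty$. On the set $\{Z_n\le p\}$ we have $\zeta_n\le p$. There the left-hand side differs from $G(F^nm_n)$ by at most $\sup|F|\,(G_{\lambda_n}-G_\lambda)m_n$ plus the error in Lemma~\ref{inner}(c), whose integral is $O(\sqrt{p/\lambda_n})$. By \eqref{middle} and (A3), the difference tends to zero in $m_n$-measure when first $n\to\infty$ and then $\lambda,p\to\infty$. Truncating \eqref{almost} at the level $N$, we obtain (c).
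\end{proof}

\section{Operator formulation of the homogenized problem}\label{s5}

Fix a measurable junction and put $\bH=H\times W$. The map $\Lambda$ of \eqref{repr} takes convergence in $\bH$ to convergence in $M$-measure. This follows from (J2) and from $|\int_0^\zeta w\,d\tau|^2\le\zeta\int w^2d\tau$. Its kernel is thus a closed subspace of $\{0\}\times W$. Every $u\in V$ has a unique representative $(v,w)$ orthogonal to this kernel, and $\En(u)=\Dir(v)+\|w\|_W^2$. Since $\|v\|_H\le C\|u\|_V$, the space $V$ is a separable Hilbert space.

We call a bounded function $F$ on $X$ a \emph{test charge} if it vanishes a.e.\ outside a set on which $G\sigma\circ\varrho+\zeta$ is bounded. For such $F$ put
$$P_F=\big(G(\varrho_*(FM)),\ \one_{\{\tau<\zeta\}}\E_\tau F\big).$$
The measure $\varrho_*(FM)$ has finite energy. Since $\{\zeta>\tau\}\in\F_\tau$, the squared norm of the second component is at most $\int\zeta F^2dM$. So $P_F\in\bH$. From \eqref{rep} and adaptedness we obtain
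\begin{equation}\label{PF}
(P_F,U)_\bH=\int_XF\,\Lambda U\,dM\quad\forall\,U\in\bH,\qquad\Lambda P_F=\K F .
\end{equation}

\begin{theorem}\label{exist}
Problem \eqref{hom} has a unique solution, and $\|u\|_{L^2(0,T;V)}\le C\|\gamma\|_{L^2(0,T)}$. Finite sums $\sum c_j(t)U^j$ with $U^j\in V$, $c_j\in C^1[0,T]$ and $c_j(0)=0$ are dense in $\mathcal W$. The same statements hold for \eqref{weak}.
\end{theorem}

\begin{proof}
Extend $u\in\mathcal W$ by zero to $t<0$, and convolve it in time with a mollifier supported in $(0,\delta)$. Since $(au)(0)=0$, this approximates $u$ in the graph norm of $\mathcal W$ by functions of $C^1([0,T];V)$ that vanish at $t=0$. Those are in turn approximated by finite sums. In particular, $2\int_0^t\langle(au)',u\rangle\,dt=\int a\,u(t)^2dM$ for a.e.\ $t$.

By \eqref{data}, the operator $u\mapsto\En(u,\cdot)+k(\cdot,t,u)$ is Lipschitz and strongly monotone from $L^2(0,T;V)$ to its dual. With the last identity, this gives uniqueness and the estimate. Existence follows from the standard theorem on equations $(Bu)'+\mathcal A(u)=0$, $(Bu)(0)=0$, in which $B:V\to V^*$ is bounded, symmetric and nonnegative, and $\mathcal A$ is bounded, monotone, hemicontinuous and coercive \cite[Ch.~III, \S6]{Sh}.
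\end{proof}

The next definition is a form of Mosco convergence \cite{Mo,KS}. It does not involve the data.

\begin{definition}\label{conv}
The pairs $(\Omega_n,\mu_n)$ \emph{converge} to a measurable junction with body $\varphi(\D)$ if there exist $S_n$, $\theta_n$ satisfying {\rm(A1)} and {\rm(A2)}, and Borel maps $\iota_n:S_n\to X$, such that:
\begin{itemize}
\item[\rm(M0)] $\varphi_n\to\varphi$ locally uniformly, $(\iota_n)_*m_n\to M$ weakly, and $\sup_{S_n}|\varrho(\iota_n(z))-z|\to0$;
\item[\rm(M1)] if, along a subsequence, $U_n\in H$ converge weakly to $U\in L^2(M)$ and $\Dir(U_n)$ is bounded, then $U\in V$ and $\En(U)\le\liminf\Dir(U_n)$;
\item[\rm(M2)] every $U\in V$ has a \emph{recovery sequence}: $U_n\in V_n$, $U_n\to U$ strongly, and $\Dir(U_n)\to\En(U)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{compact}
Every sequence $(\Omega_n,\mu_n)$ that satisfies the assumptions of Section~\ref{s2} has a subsequence that converges to a measurable junction. Countably many given uniformly bounded sequences of Borel functions can be made strongly convergent at the same time. Under \eqref{poinc} one can take $S_n=\cD$ and $\theta_n=1$.
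\end{theorem}

\begin{proof}
Take the junction of Proposition~\ref{green}. Only (M1) and (M2) remain to be proved.

Let $\mathcal B$ be the space of those $F\in C(X)$ that vanish on $\{Z>p\}$ for some $p$. They are test charges. By \eqref{PF}, $\Lambda U$ is integrable on each set $\{Z\le p\}$ for $U\in\bH$. A function with this integrability that is orthogonal to $\mathcal B$ vanishes a.e.

For $\psi\in C^1(\cD)$ and $F\in\mathcal B$ put
$$P=(\psi,0)+P_F\in\bH,\qquad P_n=\psi+G(F^nm_n)\in H.$$
The elements $P$ form a linear space $\mathcal P$. By \eqref{rep},
$$\|P_n\|_H^2=\|\psi\|_H^2+2\int\psi F^n\,dm_n+\int F^n\,G(F^nm_n)\,dm_n .$$
We have $|G(F^nm_n)|\le p\sup|F|$ where $F^n\ne0$, and $|\K F|\le2p\sup|F|$ where $F\ne0$. Hence Proposition~\ref{green}(c) and \eqref{PF} give $\|P_n\|_H\to\|P\|_\bH$. Write $P=(v_P,w_P)$. The means $\bar P_n=\bar\psi+\int F^ndm_n$ converge to $\bar v_P$. Thus
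\begin{equation}\label{Pn}
\Dir(P_n)\to\Dir(v_P)+\|w_P\|_W^2,\qquad[P_n]_N\to[\Lambda P]_N\ \text{ strongly for every }N.
\end{equation}

{\bf I. Proof of (M1).} By (A1), the sequence $U_n$ is bounded in $H$. We may assume that $\Dir(U_n)$ tends to its lower limit $A$, and that $U_n\rightharpoonup v$ in $H$. Passing to the limit in $(U_n,P_n)_H=(U_n,\psi)_H+\int U_nF^ndm_n$, we find
$$\Big|(v,\psi)_H+\int UF\,dM\Big|\le(A+\bar v^2)^{1/2}\|P\|_\bH .$$
So the expression under the modulus is a well-defined bounded functional of $P\in\mathcal P$. It is represented by an element $(v',w)\in\bH$ with $\|v'\|_H^2+\|w\|_W^2\le A+\bar v^2$. Taking $F=0$ gives $v'=v$. Taking $\psi=0$ and using \eqref{PF} gives $U=\Lambda(v,w)$. Hence $U\in V$ and $\En(U)\le A$.

{\bf II. Proof of (M2).} By \eqref{PF}, an element of $\bH$ orthogonal to $\mathcal P$ lies in $\ker\Lambda$. So the minimal representative of $U\in V$ is a limit in $\bH$ of elements $P^j\in\mathcal P$. Then $[\Lambda P^j]_N\to[U]_N$ in $L^2(M)$ as $j\to\infty$, and $[U]_N\to U$ as $N\to\infty$.

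The functions $[P_n^j]_N$ belong to $V_n$, and truncation does not increase $\Dir$. By \eqref{Pn}, a diagonal sequence $U_n$ of these functions converges strongly to $U$ and satisfies $\limsup\Dir(U_n)\le\En(U)$. By (M1), it is a recovery sequence.
\end{proof}

The construction depended on several choices, such as the dyadic lattices. The forest is nevertheless determined by the limit energy.

\begin{prop}\label{unique}
If two measurable junctions have the same $X$, $M$, $\varrho$, $V$ and $\En$, then they have the same height a.e.\ and the same filtration.
\end{prop}

\begin{proof}
The elements $U\in\bH$ with bounded $\Lambda U$ are dense in $\bH$. If $F$ is a test charge for both junctions, \eqref{PF} therefore gives
$$\int F\,\K F\,dM=\|P_F\|_\bH^2=\sup_{u\in V}\Big(2\int Fu\,dM-\En(u)-\bar v^2\Big).$$
By polarization and dominated convergence, the operator $\K_0F=\int_0^\zeta\E_\tau F\,d\tau$ is the same for both junctions on all bounded $F$. So are $\zeta=\K_01$ and
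$$\mathcal LF:=\zeta F-\K_0F=\int_0^\infty(F-\E_\tau F)\,d\tau .$$
The operator $\mathcal L$ preserves the bounded $\F_p$-measurable functions and equals $\int_{[0,p]}\tau\,d\E_\tau$ on them. Let $F$ be bounded and vanish on $\{\zeta>p\}$. Then the moments $\mathcal L^jF$, $j\ge0$, determine $\E_\tau F$ for all $\tau$. Such functions $F$ are dense in $L^2(M)$.
\end{proof}

\section{Asymptotic approximation}\label{s6}

Let $(\Omega_n,\mu_n)$ converge to a measurable junction, and let $a_n,k_n$ and $a,k$ satisfy \eqref{data}. We say that the \emph{data converge} if $a_n\to a$ and $k_n(\cdot,t,s)\to k(\cdot,t,s)$ strongly, for a.e.\ $t$ and all $s$. In this case
\begin{equation}\label{nem}
F_n\to F\ \text{strongly}\quad\Longrightarrow\quad k_n(\cdot,t,F_n)\to k(\cdot,t,F)\ \text{strongly}.
\end{equation}
Indeed, by the Lipschitz bound it suffices to take $F_n=f^n$ with $f\in C(X)$. Then $k_n(\cdot,t,f^n)$ is uniformly close to $\sum_ik_n(\cdot,t,s_i)\chi_i(f^n)$, where $\{\chi_i\}$ is a fine partition of unity on the range of $f$ and $s_i\in{\rm supp}\,\chi_i$.

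Let $u$ be the solution of \eqref{hom}, and let $\delta>0$. By Theorem~\ref{exist}, there is a finite sum $R=\sum_jc_j(t)U^j$ with $\|u-R\|_{\mathcal W}\le\delta$. We take recovery sequences $U^j_n$ for $U^j$ and define the approximating function
$$R_n=\sum_jc_j(t)\,U_n^j\in\mathcal W_n .$$

\begin{theorem}\label{approx}
If the domains and the data converge, then
\begin{equation}\label{est}
\limsup_{n\to\infty}\Big(\operatorname*{ess\,sup}_{0<t<T}\|\sqrt{a_n}\,\theta_n(u_n-R_n)\|_{L^2(M_n)}+\|\theta_n(u_n-R_n)\|_{L^2(0,T;V_n)}\Big)\le C\delta,
\end{equation}
where $C$ depends only on $c_1$ and $c_2$. The relations \eqref{c1} and \eqref{c2} hold. If, in addition, the functions $k_n(\cdot,t,0)$ vanish outside a fixed compact subset of $\D$, then $\|(1-\theta_n)u_n\|_{L^2(0,T;V_n)}\to0$.
\end{theorem}

\begin{proof}
{\bf I. Properties of recovery sequences.} Let $U_n$ be a recovery sequence for $U$. Let $\psi_n\in H$ converge weakly to $\psi$, with $\Dir(\psi_n)$ bounded. Apply (M1) to $U_n+s\psi_n$, expand the squares, and let $s\to\pm0$. This gives
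\begin{equation}\label{ws}
\Dir(U_n,\psi_n)\to\En(U,\psi).
\end{equation}
By (A1), (A2) and (M1), $\theta_nU_n$ is also a recovery sequence for $U$.

By (M0), $U_n$ converges weakly in $H$ to the body component $v_U$ of $U$. Take $\psi_n=\chi\,(U_n-v_U)$ in \eqref{ws}, with $\chi\in C_c^\infty(\D)$. We get $\int\chi|\nabla(U_n-v_U)|^2dz\to0$. Thus $U_n\to v_U$ in $H^1(r\D)$ for all $r<1$.

{\bf II. Residuals in the integral identity.} Define
$$\mathcal R_n(t)\psi=\Dir(R_n,\psi)+\int\big(a_n\partial_tR_n+k_n(\cdot,t,R_n)\big)\psi\,dm_n,\qquad\psi\in V_n .$$
Define $\mathcal R(t)\in V^*$ in the same way, using $R$, $\En$ and $M$. Since $u$ solves \eqref{hom}, we have $\|\mathcal R\|_{L^2(0,T;V^*)}\le C\delta$.

Fix $t$ for which the data converge, and let $\|\psi_n\|_{V_n}\le1$. By (M1), every subsequence has a further subsequence that converges weakly to some $\psi$ with $\|\psi\|_V\le1$. Along it, $\mathcal R_n(t)\psi_n\to\mathcal R(t)\psi$ by \eqref{nem} and \eqref{ws}. Hence
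$$\limsup_n\|\mathcal R_n(t)\|_{V_n^*}\le\|\mathcal R(t)\|_{V^*}.$$
For fixed $R$, these norms are bounded by a multiple of $1+\gamma(t)$. Fatou's lemma gives
\begin{equation}\label{res}
\limsup_n\|\mathcal R_n\|_{L^2(0,T;V_n^*)}\le C\delta .
\end{equation}

{\bf III. The energy estimate.} The difference $e=u_n-R_n\in\mathcal W_n$ is bounded in $L^2(0,T;H)$ uniformly in $n$. By (A2), multiplication by $\theta_n$ has norm at most $1+C\varepsilon_n$ in $V_n$. By the density statement in Theorem~\ref{exist},
$$2\int_0^t\langle(a_ne)',\theta_n^2e\rangle\,dt=\int a_n\theta_n^2e(t)^2dM_n\qquad\text{for a.e. }t.$$
Moreover, $\Dir(e,\theta_n^2e)=\Dir(\theta_ne)-\int e^2|\nabla\theta_n|^2dz$. The function $\theta_n^2e$ vanishes outside $S_n$. We use it as a test function in \eqref{weak}, subtract $\mathcal R_n(t)(\theta_n^2e)$, and apply \eqref{data}:
\begin{multline*}
\frac12\int a_n\theta_n^2e(t)^2dM_n+\min(1,c_1)\int_0^t\|\theta_ne\|_{V_n}^2dt\\
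\le\int_0^t\Big(\varepsilon_n^2\|e\|_H^2+(1+C\varepsilon_n)\|\mathcal R_n\|_{V_n^*}\|\theta_ne\|_{V_n}\Big)dt .
\end{multline*}
Cauchy's inequality and \eqref{res} give \eqref{est}.

By step I, the relations \eqref{c1} and \eqref{c2} hold with $R_n$ and $R$ in place of $u_n$ and $u$. Since $\delta$ is arbitrary, \eqref{est} gives them for $u_n$ and $u$.

For the last statement, test \eqref{weak} with $(1-\theta_n)^2u_n$. By (A1), the source term vanishes for large $n$. The same calculation gives $\|(1-\theta_n)u_n\|_{L^2(0,T;V_n)}\le C\varepsilon_n$.
\end{proof}

To obtain the first part of Corollary~\ref{main}, apply Theorem~\ref{compact} to the sequences $a_n$ and $k_n(\cdot,t,s)$ with rational $t$ and $s$. Their limits inherit the Lipschitz bounds and extend by continuity to data $a,k$ on $X$. Then the data converge, and Theorem~\ref{approx} applies.

\section{Realization by thick fractal junctions}\label{s7}

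In the coordinates $z=e^{y+is}$, the disc is the half-cylinder $y<0$, and the Dirichlet integral keeps its form. Attach finitely many rectangular rods to the circle $y=0$, then narrower rods to their far ends, and so on for finitely many levels. We call the conformal image of such a domain a \emph{thick fractal junction with finitely many levels}. The conformal mapping serves only to fit the prescribed body.

\begin{theorem}\label{converse}
Every measurable junction is the limit, in the sense of Definition~\ref{conv} with $S_n=\cD$ and $\theta_n=1$, of thick fractal junctions $\Omega_n$ with finitely many levels and with Robin measures $\beta_n\,ds$, where $\beta_n\to0$ are positive constants. Any data on the junction that satisfy \eqref{data} are limits of data on $\Omega_n$.
\end{theorem}

\begin{proof}
{\bf I. A finite forest.} Put $X_\partial=\varrho^{-1}(\partial\D)$. For each dyadic $q\ge0$, fix a sequence of sets $A_{q,i}\in\F_q$ that is dense in measure among the $\F_q$-measurable subsets of $X_\partial$. Fix $n$, put $\delta=2^{-n}$ and $N=n2^n$, and divide $\partial\D$ into $2^n$ equal arcs $I$.

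Ignoring null sets, choose finite partitions $\Pi_0,\dots,\Pi_N$ of $X_\partial$, each refining the previous one, such that:
\begin{itemize}
\item $\Pi_0$ refines $\{\varrho^{-1}(I)\}$, and the atoms of $\Pi_N$ have diameter at most $1/n$;
\item for $j<N$, we have $\Pi_j\subset\F_{j\delta}$, and the sets $\{\zeta>j\delta\}$ and $A_{j\delta,i}$, $i\le n$, are unions of atoms of $\Pi_j$.
\end{itemize}
A \emph{branch} of level $j<N$ is an atom $Q\in\Pi_j$ contained in $\{\zeta>j\delta\}$. Its parent is the branch of level $j-1$ that contains it or, if $j=0$, the arc that contains $\varrho(Q)$. Branches of different levels are regarded as different. A point lies in one branch of each level $j$ with $j\delta<\zeta^{(n)}$, where
$$\zeta^{(n)}=\min\{\delta\lceil\zeta/\delta\rceil,\,n\}.$$
The function $\zeta^{(n)}$ is constant on each atom $P\in\Pi_N$.

{\bf II. The domain.} Let $l=\min\{1/n,\ \pi\delta^2/M(X)\}$, and let $L$ be a large integer. Divide each arc $I$ into $L$ equal cells. Over each cell we build a copy of the forest rooted in $I$. A branch $Q$ of level $j$ is represented by a rod with
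\begin{equation}\label{rod}
\text{length}=2^{-j}l,\qquad\frac{\text{length}}{\text{width}}=\frac{L\delta}{M(Q)} .
\end{equation}
The rods of level $0$ cover at most half of the cell. The children of a rod cover at most half of its far end. So we can place them there with disjoint closures.

For each $P\in\Pi_N$, mark a segment on the uncovered part of the far end of the last branch that contains $P$, or on the cell if there is no such branch. The segments are disjoint. The horizontal layout is the same in all cells of $I$ and depends on $L$ only through the scale factor $1/L$. On each marked segment, of length $b$, we erect a comb of $K$ equally spaced rods of length $b$ and width $b/(2K)$. The number $K$ may vary from comb to comb and is chosen below.

Let $D_n$ be the union of $\D$ and all the rods. For large $L$ it is a Jordan domain contained in $e^{3l}\D$. Put
$$\Omega_n=\varphi(e^{-4l}D_n)\Subset\Omega_0 .$$
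The curves $\partial D_n$ have parametrizations that converge uniformly to the identity of $\partial\D$. By Rad\'o's theorem \cite[Thm.~2.11]{Po}, the normalized Riemann maps of $D_n$ converge to the identity uniformly on $\cD$. In particular, $\varphi_n\to\varphi$. We identify $\cD$, $\overline{D_n}$ and $\overline{\Omega_n}$ by means of these maps.

{\bf III. Mean values.} Let $U\in H^1(D_n)$. Let $U_I$ be its mean over the arc $I$. Let $U_P$ be its mean over the lateral sides of a comb of $P$, averaged over the $L$ copies. Let $\delta w_Q$ be the difference of its means over the far and near ends of a rod $Q$, also averaged over the $L$ copies. All means are taken in the coordinates $(s,y)$. By \eqref{rod} and Cauchy's inequality,
\begin{equation}\label{flux}
\sum_Q\delta\,M(Q)\,w_Q^2\le\int_{D_n\setminus\D}|\nabla U|^2dz .
\end{equation}
We claim that, for $P\subset\varrho^{-1}(I)$,
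\begin{equation}\label{tele}
\Big|U_P-U_I-\delta\sum_{Q\supset P}w_Q\Big|\le C(n)L^{-1/2}\|\nabla U\|_{L^2(D_n)},
\end{equation}
where $C(n)$ depends neither on $L$ nor on the numbers $K$.

Consider a cell or the far end of a rod. For large $L$, the square built on it on the side of the body lies in $D_n$. By the trace and Poincar\'e inequalities, the mean of $U$ over this side differs from its mean over a subset of relative length $\omega$ by at most $C\omega^{-1/2}\|\nabla U\|_{L^2(\rm square)}$. We apply this to the near ends of the children and to the set of bases of a comb. Their relative lengths depend only on $n$.

In one rod of a comb, the means over the lateral sides and over the base differ by at most $C\sqrt K\,\|\nabla U\|_{L^2(\rm rod)}$. After averaging over the $K$ rods, this becomes $C\|\nabla U\|_{L^2(\rm comb)}$. We add these errors along the path from the cell to the comb and average over the $L$ disjoint copies. This proves \eqref{tele}.

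Fix $L$ so large that $C(n)L^{-1/2}\le1/n$, and that the length distortion of the map from the coordinates $(s,y)$ to $\Omega_n$ varies on each comb by a factor of at most $1+1/n$.

{\bf IV. The Robin coefficient and the maps $\iota_n$.} The length in $\Omega_n$ of the lateral sides of a comb is asymptotically proportional to $K$. The length of the rest of $\partial\Omega_n$ is bounded independently of the numbers $K$. We first take $\beta_n\le1/n$ very small and then choose each $K$. In this way $\beta_n\,ds$ gives mass at most $1/n$ to the rest of the boundary, and on the sides of each comb of $P$ it equals the uniform measure of mass $M(P)/L$ up to a factor $1+O(1/n)$.

On the sides of the combs of $P$, let $\iota_n$ be equal to a fixed point of $P$. On the rest of the boundary, take any piecewise constant map with $|\varrho(\iota_n(z))-z|\le1/n$. This is possible because $\varrho(X)=\cD$ by (J2).

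To define $\iota_n$ inside the domain, divide $\D$ into finitely many Borel sets $\Sigma$, and each $\varrho^{-1}(\Sigma)$ into finitely many Borel sets $B$, all of diameter at most $1/n$. By (J2), $\varphi(\Sigma)$ can be divided into pieces of areas $M(B)$. Map each piece to a point of the corresponding $B$, and restrict this map to $\Omega_n$. Since $|\Omega_0\setminus\Omega_n|\to0$, condition (M0) holds.

Given data $a,k$, define $a_n,k_n$ on the part corresponding to $P$ or $B$ as their means over that set. On the rest of the boundary put $a_n=0$ and $k_n=c_1s$. These data satisfy \eqref{data} with $C\gamma$ in place of $\gamma$. They converge, because the averaging operators are uniformly bounded in $L^2$ and converge on $C(X)$.

{\bf V. Proof of (M1).} Let $U_n\to U$ weakly, with bounded energies. We may assume that the energies converge, and that the restrictions $v_n$ of $U_n$ to $\D\subset D_n$ converge weakly in $H$ to some $v$.

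Apply step III to $U_n$. Put $w_n=w_Q$ on $Q\times[j\delta,(j+1)\delta)$ for each branch $Q$ of level $j$, and $w_n=0$ elsewhere. This function is adapted and vanishes for $\tau\ge\zeta+\delta$. By \eqref{flux}, along a subsequence $w_n\rightharpoonup w\in W$, and
$$\Dir(v)+\|w\|_W^2\le\lim_n\int_{D_n}|\nabla U_n|^2dz .$$
It remains to show that $U=\Lambda(v,w)$.

Let $\widehat U_n$ equal $(U_n)_P$ on each $P\in\Pi_N$. These functions are bounded in $L^2(X_\partial,M)$. By step IV and Rellich's theorem, for $f\in C(X)$,
$$\int U_nf^n\,dM_n=\int_{\varrho^{-1}(\D)}(v\circ\varrho)f\,dM+\int_{X_\partial}\widehat U_nf\,dM+o(1).$$
Hence $U=v\circ\varrho$ on $\varrho^{-1}(\D)$, and $\widehat U_n\rightharpoonup U$ in $L^2(X_\partial,M)$.

Let $F$ be a test charge supported in $X_\partial$, and put $\nu=\varrho_*(FM)$. Let $\nu_n$ be obtained by spreading $\nu(I)$ uniformly over each arc $I$. By \eqref{tele},
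\begin{equation}\label{last}
\int F\,\widehat U_n\,dM=(v_n,G\nu_n)_H+\int_X\int_0^\infty F\,w_n\,d\tau\,dM+o(1).
\end{equation}
On the circle, $G=1+\pi^{-1}\log(1/|z-z'|)$. The means of this kernel over the arcs containing $z$, or $z'$, or both, are at most $G(z,z')+C$, and they converge to $G(z,z')$ for $z\ne z'$. Since $\nu$ has finite energy, dominated convergence gives $\|G\nu_n-G\nu\|_H\to0$. Also, $\zeta$ is bounded where $F\ne0$. So the limit in \eqref{last} is $\int FU\,dM=\int F\Lambda(v,w)\,dM$. Hence $U=\Lambda(v,w)$.

{\bf VI. Proof of (M2).} Consider pairs $(v,w)$ with $v\in C^1(\cD)$ and $w=w'\one_{\{\tau<\zeta\}}$, where $w'$ is a finite linear combination of indicators of sets $A_{q,i}\times[q,q')$ with dyadic $q<q'$. Such pairs are dense in $\bH$. To see this, replace an adapted function on each short dyadic interval by its mean over the preceding interval, and approximate that mean by a simple function.

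For large $n$, the function $w'$ has a constant value $w_Q$ on $Q\times[j\delta,(j+1)\delta)$ for every branch $Q$ of level $j$. Define $U_n=v$ in $\D$, and $U_n=v(z/|z|)+g_n$ on the trees. Here $g_n$ is continuous, vanishes at the roots, is linear in $y$ with increment $\delta w_Q$ on each rod $Q$, and is constant on each comb. The trees have area $O(l)$, so \eqref{rod} gives
$$\int_{D_n}|\nabla U_n|^2dz=\Dir(v)+O(l)+\int_X\int_0^{\zeta^{(n)}}|w'|^2d\tau\,dM\to\Dir(v)+\|w\|_W^2 .$$
On the combs of $P$, the function $g_n$ equals the value on $P$ of $\int_0^{\zeta^{(n)}}w'd\tau$. This integral converges uniformly to $\int_0^\zeta w\,d\tau$. The functions $U_n$ are uniformly bounded and converge to $v\circ\varphi^{-1}$ locally uniformly in $\Omega_0$. By step IV, $U_n\to\Lambda(v,w)$ strongly.

Thus \eqref{Pn} holds for a dense subset of $\bH$. The truncation and diagonal argument in step II of the proof of Theorem~\ref{compact} gives (M2).
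\end{proof}

Theorems~\ref{converse} and \ref{approx} give the second part of Corollary~\ref{main}.

\end{document}
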